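\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{def*}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}

\title[Horseshoes and the L-shadowing property]{Beyond semi-horseshoes:\\ embedded shifts and the L-shadowing property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Artigue, Carvalho, Cordeiro and Vieitez proved that a non-expansive chain recurrent class of a homeomorphism with the L-shadowing property contains arbitrarily small periodic sets that factor onto a full shift. We prove that the factor map can be made one-to-one over every non-periodic sequence, with zero entropy over each periodic orbit, and that such sets approximate the tail entropy. In general the exceptional set cannot be reduced. Periodic shadowing gives genuine horseshoes, while density of periodic points does not. We also extend Krieger's embedding theorem to mixing homeomorphisms with the L-shadowing property. Finally, we answer a question of the same authors by showing that two-sided limit shadowing does not imply L-shadowing, and we show that shadowing cannot be removed from their characterization of L-shadowing.
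\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Much of what is known about hyperbolic systems comes from the copies of shift spaces that they contain. These copies are also present in topologically hyperbolic homeomorphisms, that is, expansive homeomorphisms with the shadowing property. Shadowing assigns an orbit to each sequence of symbols, and expansivity makes this orbit unique and, therefore, a continuous function of the sequence. Without expansivity, one usually collects all the shadowing orbits. The result is a set that only factors onto a shift, with no control on the fibers (see \cite{MO,DOT}). In this paper we show that the following property, introduced by Carvalho and Cordeiro in \cite{CC2}, allows us to choose the orbits continuously even though they are not unique.

\begin{def*}
Let $f$ be a homeomorphism of a compact metric space $(X,d)$. A sequence $(x_k)_{k\in\Z}$ is a \emph{two-sided limit pseudo-orbit} if $d(f(x_k),x_{k+1})\to0$ as $|k|\to\infty$, and $z$ \emph{two-sided limit shadows} it if $d(f^k(z),x_k)\to0$ as $|k|\to\infty$. The map $f$ has the \emph{L-shadowing property} if to each $\eps>0$ corresponds $\delta>0$ such that any two-sided limit pseudo-orbit with $\sup_k d(f(x_k),x_{k+1})\leq\delta$ is two-sided limit shadowed by a point $z$ with $\sup_k d(f^k(z),x_k)\leq\eps$.
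\end{def*}

This property holds for topologically hyperbolic homeomorphisms, structurally stable diffeomorphisms and some pseudo-Anosov maps of the sphere \cite{CC2,ACCV}. It implies shadowing and finiteness of the number of chain recurrent classes \cite[Proposition 2]{CC2}.

Call a set $K$ \emph{$\eps$-small} if $\diam f^k(K)\leq\eps$ for all $k\in\Z$. Artigue, Carvalho, Cordeiro and Vieitez proved that, under L-shadowing, a non-expansive chain recurrent class contains $\eps$-small \emph{semi-horseshoes} for every $\eps>0$ \cite[Theorem B]{ACCV}. These are compact sets $K=f^N(K)$ on which $f^N$ factors onto a full shift. The relation between shadowing and the size of dynamical balls was studied further in \cite{ACCV2,Kaw}. Our first result determines how close to a conjugacy the factor map can be made. Subshifts are always two-sided and have finite alphabets, $\sigma$ is the shift map, and $\Sigma_m$ is the full shift on $m\geq2$ symbols.

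\begin{def*}
A factor map $\pi$ from a compact system $(K,g)$ onto a subshift is a \emph{conjugacy off the periodic orbits} if
\begin{enumerate}
\item $\pi^{-1}(y)$ is a single point for every non-periodic $y$, and
\item $g$ has zero topological entropy on $\pi^{-1}(\gamma)$ for every periodic orbit $\gamma$.
\end{enumerate}
A compact set $K=f^N(K)$ is an \emph{almost-horseshoe of type $(m,N)$} if there is such a map from $(K,f^N)$ onto $\Sigma_m$. It is a \emph{horseshoe} if $(K,f^N)$ is conjugate to $\Sigma_m$.
\end{def*}

Since $\pi$ is a closed map, it is a homeomorphism over the set of non-periodic sequences. An ergodic measure on $K$ either lies over a periodic orbit, and has zero entropy, or is mapped isomorphically by $\pi$. Thus, on an almost-horseshoe, $f^N$ has entropy exactly $\log m$ and a unique measure of maximal entropy, which is Bernoulli.

Let $\Gamma_\eps(x)$ be the set of $y$ with $d(f^k(x),f^k(y))\leq\eps$ for all $k\in\Z$. The \emph{tail entropy} of $f$ (see \cite{Bow,Mis}) is
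$$h^*(f)=\lim_{\eps\to0}\,\sup_{x\in X}h(\Gamma_\eps(x)),$$
where $h$ is Bowen's entropy of a subset, recalled in Section \ref{secHorse}.

\begin{mainthm}\label{thmA}
Let $f$ be a homeomorphism of a compact metric space with the L-shadowing property, and let $C$ be a chain recurrent class. Then either $f|_C$ is expansive, or $C$ contains $\eps$-small almost-horseshoes for every $\eps>0$. In the second case, given $\alpha<h^*(f|_C)$, their type $(m,N)$ can be chosen with $\frac1N\log m>\alpha$. If $f$ also has the periodic shadowing property, they can be chosen to be horseshoes.
\end{mainthm}

The entropy bound is optimal, because an $\eps$-small set lies in $\Gamma_\eps(x)$ for each of its points $x$. The exceptional set is optimal too. Indeed, \cite[Theorem D]{ACCV} gives a non-expansive mixing homeomorphism with L-shadowing and no periodic points, and in any of its semi-horseshoes the fiber over \emph{every} periodic sequence must be infinite. One could hope to obtain horseshoes as soon as periodic points are dense, but this is false.

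\begin{mainthm}\label{thmDense}
There is a topologically mixing homeomorphism of a compact metric space that has the L-shadowing property and a dense set of periodic points, and contains no horseshoe.
\end{mainthm}

Next we ask which subshifts are subsystems of $f$ itself. For mixing subshifts of finite type this is answered by Krieger's embedding theorem \cite{Kri}. Burguet \cite{Bur} embedded aperiodic subshifts into subshifts with specification. For general compact systems with specification-like properties, the embeddings in \cite{QS,Bur,CM} are measurable. Under L-shadowing we obtain topological embeddings, with no assumption on expansivity or dimension. We write $q_n$ for the number of points of least period $n$.

\begin{mainthm}\label{thmKrieger}
Let $f$ be a topologically mixing homeomorphism of a compact metric space with the L-shadowing property, and let $Y$ be a subshift with $h(Y)<h(f)$.
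\begin{enumerate}
\item If $Y$ has no periodic points, then it is conjugate to a subsystem of $f$.
\item If $f$ has the periodic shadowing property, then $Y$ is conjugate to a subsystem of $f$ if, and only if, $q_n(Y)\leq q_n(f)$ for all $n\geq1$.
\end{enumerate}
\end{mainthm}

Theorems \ref{thmA} and \ref{thmKrieger} rest on a shadowing theorem for continuous families of pseudo-orbits. Given a homeomorphism $T\colon Z\to Z$, we call $\varphi\colon Z\to X$ a \emph{$\delta$-map} if it is continuous and $d(f(\varphi(z)),\varphi(Tz))<\delta$ for all $z\in Z$.

\begin{mainthm}\label{thmFamilies}
If $f$ has the L-shadowing property, then for each $\eps>0$ there is $\delta>0$ as follows. Let $T$ be a homeomorphism of a compact zero-dimensional metric space $Z$, and assume that either
\begin{enumerate}
\item[(a)] $T$ has no periodic points, or
\item[(b)] $f$ has the periodic shadowing property and each $T^n$, $n\geq1$, has finitely many fixed points.
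\end{enumerate}
Then for every $\delta$-map $\varphi\colon Z\to X$ there is a continuous $\psi\colon Z\to X$ with $\psi\circ T=f\circ\psi$ and $\sup_z d(\psi(z),\varphi(z))\leq\eps$.
\end{mainthm}

For expansive $f$ this is the argument behind Walters' stability theorem \cite{Wal}, and nothing needs to be assumed about $T$. Beyond expansivity, continuous choices of shadowing points were studied by Artigue \cite{Art}, who showed that the pseudo-Anosov map of the sphere has no shadowing map in his sense. The idea of our proof is to move all the jumps of $\varphi$ to a sparse clopen set of markers. L-shadowing then replaces each jump by much smaller ones, and we repeat the procedure.

Our last two results concern the hypothesis of Theorem \ref{thmA}. Recall that $f$ has the \emph{two-sided limit shadowing property} if all of its two-sided limit pseudo-orbits are two-sided limit shadowed. This implies shadowing and topological mixing \cite{CK}, and \cite[Question 1]{ACCV} asks whether it implies L-shadowing. The answer is positive for expansive homeomorphisms \cite[Proposition 3]{CC2}. We show that it is already negative for \emph{$2$-expansive} ones, for which there is $c>0$ such that every $\Gamma_c(x)$ has at most two points.

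\begin{mainthm}\label{thmQuestion}
There is a $2$-expansive, non-expansive homeomorphism of the Cantor set with the two-sided limit shadowing property. It does not have the L-shadowing property.
\end{mainthm}

This example is mixing, while the non-expansive $n$-expansive homeomorphisms with shadowing in \cite{CC} have infinitely many chain recurrent classes.

Write $z\in W^s(x)$ if $d(f^k(z),f^k(x))\to0$ as $k\to+\infty$, and $z\in V^s_\eps(x)$ if, in addition, these distances are at most $\eps$ for all $k\geq0$. Define $W^u$ and $V^u_\eps$ using $f^{-1}$. Following \cite{ACC}, $f$ has the \emph{asymptotic local product structure} if for each $\eps>0$ there is $\delta>0$ such that $V^u_\eps(x)\cap V^s_\eps(y)\neq\emptyset$ whenever $d(x,y)<\delta$. By \cite[Theorem E]{ACCV}, L-shadowing is equivalent to this property together with shadowing. Theorem \ref{thmQuestion} shows that shadowing alone does not give the dichotomy of Theorem \ref{thmA}. Neither does the other half of the characterization.

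\begin{mainthm}\label{thmProduct}
There is a non-expansive, topologically mixing homeomorphism of a compact metric space with the asymptotic local product structure and zero topological entropy. It does not have the shadowing property.
\end{mainthm}

We prove Theorem \ref{thmFamilies} in Section \ref{secFam}, Theorem \ref{thmA} in Section \ref{secHorse} and Theorem \ref{thmKrieger} in Section \ref{secEmb}. The examples of Theorems \ref{thmDense}, \ref{thmQuestion} and \ref{thmProduct} are in Section \ref{secEx}.

\section{Shadowing of continuous families}\label{secFam}

In Sections \ref{secFam}--\ref{secEmb}, $f$ is a homeomorphism of a compact metric space $(X,d)$ with the L-shadowing property. We first fix the terminology.

\begin{definition}
A \emph{$\delta$-pseudo-orbit} is a sequence $(x_k)_{k\in\Z}$ with $d(f(x_k),x_{k+1})<\delta$ for all $k$. A finite sequence $x_0,\dots,x_n$, $n\geq1$, with this property is a \emph{$\delta$-chain of length $n$}, and it is a \emph{$\delta$-loop at $x_0$} if $x_n=x_0$. A point $z$ \emph{$\eps$-shadows} $(x_k)$ if $d(f^k(z),x_k)<\eps$ for all $k$.

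The \emph{shadowing property} requires that for each $\eps>0$ there be $\delta>0$ such that all $\delta$-pseudo-orbits are $\eps$-shadowed. The \emph{periodic shadowing property} requires, with the same quantifiers, that for all $n\geq1$ each $\delta$-pseudo-orbit of period $n$ be $\eps$-shadowed by a fixed point of $f^n$. A compact invariant set is \emph{chain transitive} if any two of its points are joined by $\delta$-chains inside the set, for all $\delta>0$.
\end{definition}

The first lemma says that a jump can be replaced by arbitrarily small jumps within a uniformly bounded time. It is a version for pseudo-orbits of a result of Antunes, Carvalho and Cordeiro \cite[Theorem B]{ACC}.

\begin{lemma}\label{bridge}
For each $\eps>0$ there is $\beta\in(0,\eps)$ such that for each $\eta>0$ there is $M\geq1$ as follows. If $d(x,y)\leq\beta$, then there is an $\eta$-chain $u_{-M},\dots,u_M$ from $f^{-M}(x)$ to $f^M(y)$ with
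$$d(u_k,f^k(x))<\eps\ \text{ for } k<0\qquad\text{and}\qquad d(u_k,f^k(y))<\eps\ \text{ for } k\geq0.$$
\end{lemma}

We call such a chain a \emph{bridge} for $(x,y)$.

\begin{proof}
Let $\beta\in(0,\eps)$ be given by L-shadowing for $\eps/2$, and let $d(x,y)\leq\beta$. Apply L-shadowing to the sequence equal to $f^k(x)$ for $k<0$ and to $f^k(y)$ for $k\geq0$, obtaining a point $z$. For $l$ large,
$$f^{-l}(x),\ f^{-l+1}(z),\ \dots,\ f^{l-1}(z),\ f^l(y)$$
satisfies the conclusion with $l$ in place of $M$. This involves finitely many strict inequalities. So the same $z$ and $l$ work for all pairs $(x',y')$ near $(x,y)$, with endpoints $f^{-l}(x')$ and $f^l(y')$. Cover the compact set $\{(x,y):d(x,y)\leq\beta\}$ by finitely many such neighborhoods and let $M$ be the largest $l$ used. The shorter chains are prolonged along the orbits of their endpoints.
\end{proof}

The second lemma is a form of Krieger's marker lemma \cite{Kri}.

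\begin{lemma}\label{marker}
Let $T$ be a homeomorphism of a compact zero-dimensional metric space, and let $U$ be a clopen set containing no periodic point of period less than $N$. Then there is a clopen set $F$ such that $F\cap T^jF=\emptyset$ for $0<j<N$ and $U\subset\bigcup_{|j|<N}T^jF$.
\end{lemma}

\begin{proof}
Partition $U$ into clopen sets $U_1,\dots,U_l$ with $U_i\cap T^jU_i=\emptyset$ for $0<j<N$. Define inductively $F_i=U_i\setminus\bigcup_{i'<i}\bigcup_{|j|<N}T^jF_{i'}$, and take $F=F_1\cup\dots\cup F_l$.
\end{proof}

Now we prove the induction step of Theorem \ref{thmFamilies}.

\begin{proposition}\label{step}
For each $\eps>0$ there is $\delta>0$ as follows. If $(Z,T)$ is as in Theorem \ref{thmFamilies}, $\varphi\colon Z\to X$ is a $\delta$-map and $\eta>0$, then there is an $\eta$-map $\varphi'$ with $d(\varphi'(z),\varphi(z))<\eps$ for all $z\in Z$.
\end{proposition}

\begin{proof}
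Let $\beta$ be given by Lemma \ref{bridge} for $\eps/2$. Choose $\kappa\in(0,\beta/3)$ such that $d(x,y)<\kappa$ implies $d(f(x),f(y))<\beta/3$. Let $\delta\in(0,\beta/3)$ be given for $\kappa$ by the shadowing property, and also by the periodic shadowing property if $f$ has it. Given $\varphi$ and $\eta$, take $M$ from Lemma \ref{bridge} and put $N=2M+1$.

\smallskip
\emph{Step 1: markers.} Let $P$ be the set of periodic points of $T$ of period less than $N$. It is finite, and it is empty in case (a). Periodic shadowing, applied once to each orbit in $P$, gives $q\colon P\to X$ with $q\circ T=f\circ q$ and $d(q(p),\varphi(p))<\kappa$. Choose pairwise disjoint clopen neighborhoods $W_p$ of the points $p\in P$, let $W$ be their union, and extend $q$ as a constant on each $W_p$. If the neighborhoods are small enough, then
\begin{equation}\label{eqq}
d(q(z),\varphi(z))<\kappa\ \text{ if } z\in W,\qquad q(Tz)=f(q(z))\ \text{ if } z,Tz\in W.
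\end{equation}
Let $F$ be given by Lemma \ref{marker} for $U=Z\setminus\bigcap_{|j|\leq N}T^jW$.

\smallskip
\emph{Step 2: moving the jumps to $F$.} We construct a locally constant map $\theta\colon Z\to X$ such that
\begin{equation}\label{eqtheta}
d(\theta(z),\varphi(z))<\kappa\ \text{ for all } z,\qquad \theta(Tz)=f(\theta(z))\ \text{ if } Tz\notin F.
\end{equation}
Define, allowing infinite values,
$$a(z)=\sup\{k\leq0:T^kz\in F\},\qquad b(z)=\inf\{k>0:T^kz\in F\}.$$
The set $B=\{z:b(z)-a(z)<2N\}$ is clopen, and $a$ is locally constant on $B$.

We claim that $Z\setminus B\subset W$. If $z\notin B$, there is an integer $i$ with $|i|\leq N$ and $a(z)+N\leq i\leq b(z)-N$. Then $T^{i+j}z\notin F$ for $|j|<N$. Hence $T^iz\notin U$, and so $z\in W$.

For each $z\in F$, shadowing gives a point $\xi(z)$ with
$$d(f^j(\xi(z)),\varphi(T^jz))<\kappa\qquad\text{for } 0\leq j<2N.$$
The same point works in a neighborhood of $z$, so we can take $\xi\colon F\to X$ locally constant. Put
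$$\theta(z)=f^{-a(z)}(\xi(T^{a(z)}z))\ \text{ if } z\in B,\qquad \theta(z)=q(z)\ \text{ if } z\notin B.$$
If $Tz\notin F$, then $a(Tz)=a(z)-1$ and $b(Tz)=b(z)-1$, so $z$ and $Tz$ are both in $B$ or both outside $B$. Together with \eqref{eqq}, this gives \eqref{eqtheta}.

\smallskip
\emph{Step 3: inserting bridges.} For $z\in F$ let $x_z=f(\theta(T^{-1}z))$ and $y_z=\theta(z)$. Then
$$d(x_z,y_z)\leq d(x_z,f(\varphi(T^{-1}z)))+d(f(\varphi(T^{-1}z)),\varphi(z))+d(\varphi(z),y_z)<\beta.$$
Choose a bridge $(u_k(z))_{|k|\leq M}$ for $(x_z,y_z)$ that depends only on this pair. It is a locally constant function of $z$. Visits to $F$ are at least $N$ steps apart, so \eqref{eqtheta} gives
$$\theta(T^kz)=f^k(x_z)\ \text{ for } -M\leq k<0,\qquad \theta(T^kz)=f^k(y_z)\ \text{ for } 0\leq k\leq M.$$
The clopen sets $T^kF$, $|k|\leq M$, are pairwise disjoint. Define $\varphi'(T^kz)=u_k(z)$ for $z\in F$ and $|k|\leq M$, and $\varphi'=\theta$ elsewhere. This map is locally constant, and its distance to $\varphi$ is less than $\eps/2+\kappa<\eps$. Note that $\varphi'=\theta$ also on $T^{-M}F$ and $T^MF$.

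If $w\in T^kF$ with $-M\leq k<M$, then $\varphi'(w)$ and $\varphi'(Tw)$ are consecutive terms of a bridge. For any other $w$, we have $Tw\notin F$ and $\varphi'=\theta$ at both $w$ and $Tw$, so $\varphi'(Tw)=f(\varphi'(w))$. Thus $\varphi'$ is an $\eta$-map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmFamilies}]
For $n\geq0$ let $\delta_n$ be given by Proposition \ref{step} for $\eps/2^{n+1}$, with $\delta_n\to0$, and put $\delta=\delta_0$. Starting from $\varphi_0=\varphi$, we obtain $\delta_n$-maps $\varphi_n$ such that $\varphi_{n+1}$ is within $\eps/2^{n+1}$ of $\varphi_n$. They converge uniformly to a continuous map $\psi$ within $\eps$ of $\varphi$, and $\psi\circ T=f\circ\psi$ because $\delta_n\to0$.
\end{proof}

\section{Almost-horseshoes}\label{secHorse}

In this section we prove Theorem \ref{thmA}. To use case (a) of Theorem \ref{thmFamilies}, we first remove the periodic points of a subshift without changing anything else.

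Note that a finite invariant subset $Q$ of a subshift has a clopen \emph{isolating neighborhood} $V$, meaning that $\bigcap_{k\in\Z}\sigma^kV=Q$. Indeed, if $n$ is a common period of the points of $Q$, take the set of sequences that agree with some point of $Q$ in the coordinates $0,\dots,n$.

\begin{lemma}\label{blowup}
For every subshift $Y$ there are a homeomorphism $T$ of a compact zero-dimensional metric space $Z$, without periodic points, and a conjugacy off the periodic orbits $\rho\colon Z\to Y$.
\end{lemma}

\begin{proof}
Let $D\supset\Z$ be the compact group of $2$-adic integers. Let $\Theta\subset D^\Z$ be the set of sequences $t$ such that $t_{k+1}\neq t_k+1$ for at most one $k$. This set is closed and shift-invariant. It has no periodic points, since a periodic sequence in $\Theta$ would satisfy $t_k=t_0+k$ for all $k$. The sets $\{t\in\Theta:t_{k+1}\neq t_k+1\}$, $k\in\Z$, are disjoint translates of each other. So every invariant measure on $\Theta$ is supported on the sequences $(t_0+k)_k$, which form a copy of the odometer. By the variational principle, $\Theta$ has zero entropy.

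Fix a periodic orbit $\gamma\subset Y$ and an isolating neighborhood $V$ of it. For $y\notin\gamma$ the set $J(y)=\{j\in\Z:\sigma^jy\notin V\}$ is not empty. Let $j_k(y)$ be the element of $J(y)$ closest to $k$, taking the smaller one in case of a tie, and put
$$c_\gamma(y)=(k-j_k(y))_{k\in\Z}\in D^\Z.$$
The map $c_\gamma$ commutes with the shifts. It is continuous on $Y\setminus\gamma$, because each $j_k$ is locally constant there.

If $J(y)\cap[-l,l]=\emptyset$, then $j_k(y)$ changes value at most once as $k$ runs through $[-l,l]$. For each $l$ this applies to all $y$ close enough to $\gamma$. Hence every limit point of $c_\gamma(y)$, as $y$ approaches $\gamma$, belongs to $\Theta$. It follows that
$$Z=\{(y,(t^\gamma)_\gamma):\ t^\gamma=c_\gamma(y)\text{ if } y\notin\gamma,\ \ t^\gamma\in\Theta\text{ if } y\in\gamma\}$$
is a closed shift-invariant subset of the countable product $Y\times\prod_\gamma D^\Z$. Let $T$ be the shift on $Z$ and $\rho$ the projection to $Y$. Each non-periodic point has exactly one preimage, and $\rho^{-1}(\gamma)$ is conjugate to $\gamma\times\Theta$, which has zero entropy and no periodic points.
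\end{proof}

\begin{proposition}\label{realize}
Let $r>0$ and let $\delta$ be given by Theorem \ref{thmFamilies} for $r$. Let $\varphi\colon Y\to X$ be a $\delta$-map on a subshift, and let $A=\sigma^NA$ be a closed subset of $Y$ such that
$$\sup_{k\in\Z}d(\varphi(\sigma^ky),\varphi(\sigma^ky'))>2r\qquad\text{for all distinct } y,y'\in A.$$
Then there are a compact set $K=f^N(K)$ and a conjugacy off the periodic orbits $\pi\colon(K,f^N)\to(A,\sigma^N)$ such that $d(f^k(x),\varphi(\sigma^k\pi(x)))\leq r$ for all $x\in K$ and $k\in\Z$. If $f$ has the periodic shadowing property, $\pi$ can be chosen to be a conjugacy.
\end{proposition}

\begin{proof}
Take $\rho\colon Z\to Y$ from Lemma \ref{blowup}. If $f$ has periodic shadowing, take instead $Z=Y$ and $\rho$ the identity. Theorem \ref{thmFamilies}, applied to $\varphi\circ\rho$, gives a continuous equivariant map $\psi$ with
$$d(f^k(\psi(z)),\varphi(\sigma^k\rho(z)))\leq r\qquad\text{for all } z\in Z,\ k\in\Z.$$
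Let $K=\psi(\rho^{-1}A)$. If $z,z'\in\rho^{-1}A$ and $\psi(z)=\psi(z')$, the hypothesis on $A$ gives $\rho(z)=\rho(z')$. So $\pi(\psi(z))=\rho(z)$ defines an equivariant map from $K$ onto $A$. It is continuous because $\psi\colon\rho^{-1}A\to K$ is a quotient map. Finally, $\pi^{-1}(y)=\psi(\rho^{-1}(y))$ for all $y\in A$. This set is a point whenever $\rho^{-1}(y)$ is, and factors of zero entropy systems have zero entropy.
\end{proof}

\begin{corollary}\label{loops}
Let $r$ and $\delta$ be as above. Suppose that $(c^a_j)_{0\leq j\leq N}$, $a=1,\dots,m$, are $m\geq2$ $\delta$-loops at the same point, with $\max_j d(c^a_j,c^b_j)>2r$ for $a\neq b$. Then there is an almost-horseshoe $K$ of type $(m,N)$ such that, for $0\leq j<N$, every point of $f^j(K)$ is within $r$ of $\{c^1_j,\dots,c^m_j\}$. Under periodic shadowing, $K$ can be chosen to be a horseshoe.
\end{corollary}

\begin{proof}
Consider the graph formed by $m$ directed cycles of length $N$ sharing one vertex. Let $Y$ be its edge shift, and $A$ the set of paths whose edge at time $0$ leaves the common vertex. Then $(A,\sigma^N)$ is conjugate to $\Sigma_m$. Number the edges of each cycle from $0$ to $N-1$, starting at the common vertex, and put $\varphi(y)=c^a_j$ if $y_0$ is edge $j$ of cycle $a$. Proposition \ref{realize} applies.
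\end{proof}

A set is \emph{$(n,r)$-separated} if any two distinct points $y,y'$ in it satisfy $d(f^j(y),f^j(y'))>r$ for some $0\leq j<n$. For $G\subset X$ let $s_n(G,r)$ be the largest cardinality of such a subset of $G$, and put
$$h(G,r)=\limsup_{n\to\infty}\frac1n\log s_n(G,r),\qquad h(G)=\lim_{r\to0}h(G,r).$$

\begin{proof}[Proof of Theorem \ref{thmA}]
As in \cite{ACCV}, we first restrict to the class. There are finitely many classes, so $C$ has a closed neighborhood that meets no other one. An orbit contained in this neighborhood has both limit sets in $C$ and, hence, lies in $C$. Thus $f|_C$ has the L-shadowing property, and it has periodic shadowing if $f$ does. Chain recurrent classes are chain transitive \cite{Con}, so we may assume that $X=C$ is chain transitive.

Suppose that $f$ is not expansive and let $\eps>0$. Let $\beta<\eps/6$ be given by Lemma \ref{bridge} for $\eps/6$. For $r\in(0,\eps/6)$, take $\delta$ from Corollary \ref{loops} and $M$ from Lemma \ref{bridge} with $\eta=\delta$. By compactness there is $L$ such that any two points are joined by a $\delta$-chain of length at most $L$. Note that $M$ and $L$ depend only on $\eps$ and $r$.

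\smallskip
\emph{Claim. If some $\Gamma_\beta(x)$ contains an $(n,2r)$-separated set $E$ with $m\geq2$ points, then there is an $\eps$-small almost-horseshoe of type $(m,N)$ with $N\leq n+4M+L$. Under periodic shadowing it can be chosen to be a horseshoe.}
\smallskip

For each $y\in E$ concatenate the following chains:
\begin{enumerate}
\item a bridge for $(f^{-M}(x),f^{-M}(y))$, which goes from $f^{-2M}(x)$ to $y$;
\item the orbit segment from $y$ to $f^n(y)$;
\item a bridge for $(f^{n+M}(y),f^{n+M}(x))$, which goes from $f^n(y)$ to $f^{n+2M}(x)$;
\item a $\delta$-chain of length at most $L$ from $f^{n+2M}(x)$ to $f^{-2M}(x)$, the same for all $y$.
\end{enumerate}
We obtain $m$ $\delta$-loops at $f^{-2M}(x)$ with a common length $N\leq n+4M+L$. They are separated along (2), so Corollary \ref{loops} gives a set $K$. Along (1)--(3), each loop stays within $\eps/6+\beta$ of the corresponding point of the orbit of $x$, and along (4) the loops coincide. Hence each $f^k(K)$ lies in a closed ball of radius $\eps/6+\beta+r<\eps/2$. This proves the claim.

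Since $f$ is not expansive, there are $x\in X$ and $y\in\Gamma_\beta(x)\setminus\{x\}$. The claim, with $E=\{x,y\}$, $n=1$ and $2r<d(x,y)$, proves the dichotomy.

Now let $0\leq\alpha<h^*(f)$. There are $x\in X$ and $r\in(0,\eps/6)$ with $h(\Gamma_\beta(x),2r)>\alpha$. As $M$ and $L$ do not depend on $n$, we can choose $n$ with
$$\log s_n(\Gamma_\beta(x),2r)>\alpha(n+4M+L).$$
The claim, applied to a separated set of largest cardinality, gives $\frac1N\log m>\alpha$.
\end{proof}

\section{Embedding of subshifts}\label{secEmb}

In this section $f$ is also topologically mixing, and we prove Theorem \ref{thmKrieger}. We use the following known facts.
\begin{itemize}
\item $W^u(x)\cap W^s(y)\neq\emptyset$ for all $x,y\in X$ \cite[Propositions 2.6 and 2.7]{ACCV}.
\item An expansive homeomorphism of a totally disconnected compact metric space is conjugate to a subshift (code the orbits with a fine clopen partition).
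\item $\Sigma_m$ contains minimal subshifts with entropy arbitrarily close to $\log m$ \cite{Gri}.
\item A subshift $Y$ embeds in a mixing subshift of finite type $S$ if $h(Y)<h(S)$ and $q_n(Y)\leq q_n(S)$ for all $n$ \cite{Kri}. The entropy inequality alone implies $q_n(Y)\leq q_n(S)$ for all large $n$ \cite[Chapter 4]{LM}.
\end{itemize}
We first find one subshift with large entropy, and then enlarge it.

\begin{lemma}\label{minimal}
If $0\leq\alpha<h(f)$, then $f$ has a minimal set that is conjugate to a subshift and has entropy greater than $\alpha$.
\end{lemma}

\begin{proof}
Choose $r$ with $h(X,2r)>\alpha$ and take $\delta$ from Corollary \ref{loops}. By mixing and compactness, there is $L$ such that any two points are joined by a $\delta$-chain of length exactly $L$. Choose $n$ and an $(n,2r)$-separated set $E$ with $m$ points such that $\log m>\alpha N$, where $N=n+2L$. Fix $x\in X$. For each $y\in E$ form a loop that goes from $x$ to $y$ in $L$ steps, follows the orbit of $y$ for $n$ steps, and returns to $x$ in $L$ steps. Corollary \ref{loops} gives an almost-horseshoe $\pi\colon K\to\Sigma_m$ of type $(m,N)$.

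Let $Y'\subset\Sigma_m$ be minimal with $h(Y')>\alpha N$. It has no periodic points, so $f^N$ on $K'=\pi^{-1}(Y')$ is conjugate to $Y'$. The sets $f^j(K')$, $0\leq j<N$, are minimal for $f^N$, so any two of them are equal or disjoint. Their union $\Lambda$ is therefore totally disconnected, and $f^N$ is expansive on it. Hence $f|_\Lambda$ is conjugate to a subshift. It is minimal and has entropy $h(Y')/N>\alpha$.
\end{proof}

\begin{proposition}\label{enlarge}
Let $\Lambda_0$ be the union of pairwise disjoint chain transitive sets $\Lambda_1,\dots,\Lambda_l\subset X$, each conjugate to a subshift. Then there are a mixing subshift of finite type $S$ containing a conjugate copy of $\Lambda_0$, a compact set $K=f(K)$, and a conjugacy off the periodic orbits $\pi\colon K\to S$. Under periodic shadowing, $\pi$ can be chosen to be a conjugacy.
\end{proposition}

\begin{proof}
Choose points $x_i\in\Lambda_i$ and
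$$z_0\in W^u(x_1)\cap W^s(f(x_1)),\qquad z_{ij}\in W^u(x_i)\cap W^s(x_j)\quad(i\neq j).$$
Let $\Lambda$ be the union of $\Lambda_0$ with the orbits of these finitely many points. It is compact and chain transitive, and each point of $\Lambda\setminus\Lambda_0$ is isolated in $\Lambda$. So $\Lambda$ is totally disconnected. Also, $f|_\Lambda$ is expansive: $f|_{\Lambda_0}$ is expansive, and there is $c>0$ such that each orbit in $\Lambda\setminus\Lambda_0$ contains a point at distance greater than $c$ from the rest of $\Lambda$. Let $\iota\colon Y\to\Lambda$ be a conjugacy from a subshift.

Choose $r>0$ such that $y_0\neq y'_0$ implies $d(\iota y,\iota y')>2r$, and take $\delta$ from Proposition \ref{realize}. Choose $R$ such that, if $y,y'\in Y$ agree on $[-R,R]$, then
$$d(\iota y,\iota y')<\delta/2\qquad\text{and}\qquad d(f(\iota y),f(\iota y'))<\delta/2.$$
Let $S\supset Y$ be the subshift of finite type formed by the sequences whose words of length $2R+2$ all occur in $Y$. It is presented by the graph whose vertices and edges are the words of $Y$ of lengths $2R+1$ and $2R+2$, respectively.

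For $\eta$ small, each $\eta$-chain in $\Lambda$ determines a path of the same length in this graph. Hence the graph is strongly connected. For $n$ large,
$$f^{-n}(x_1),\ f^{-n+1}(z_0),\ \dots,\ f^{n-2}(z_0),\ f^n(x_1)$$
is an $\eta$-chain of length $2n-1$, while the orbit of $x_1$ joins the same endpoints in $2n$ steps. Closing both with the same chain gives closed paths of consecutive lengths. Thus $S$ is mixing.

For each word $w$ of $Y$ of length $2R+1$, fix $y^w\in Y$ equal to $w$ on $[-R,R]$. For $s\in S$ define $\varphi(s)=\iota y^w$, where $w=s_{[-R,R]}$. Some $y\in Y$ agrees with $s$ on $[-R,R+1]$, and both $f(\varphi(s))$ and $\varphi(\sigma s)$ are at distance less than $\delta/2$ from $f(\iota y)=\iota\sigma y$. So $\varphi$ is a $\delta$-map. Moreover, $s_0\neq s'_0$ implies $d(\varphi(s),\varphi(s'))>2r$. Now apply Proposition \ref{realize} with $A=S$ and $N=1$.
\end{proof}

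\begin{proof}[Proof of Theorem \ref{thmKrieger}]
Lemma \ref{minimal} and Proposition \ref{enlarge} give a mixing subshift of finite type $S$ with $h(S)>h(Y)$ and a conjugacy off the periodic orbits $\pi\colon K\to S$. If $Y$ has no periodic points, Krieger's theorem gives a copy $Y'\subset S$ of $Y$. Then $\pi\colon\pi^{-1}(Y')\to Y'$ is a conjugacy, and (1) is proved.

The condition in (2) is clearly necessary, so suppose that it holds. By periodic shadowing we can take $K$ conjugate to $S$. Then $q_n(Y)\leq q_n(f|_K)$ for all but finitely many $n$. Adding finitely many periodic orbits of $f$ to $K$, we obtain a set $\Lambda_0$ with $q_n(Y)\leq q_n(f|_{\Lambda_0})$ for all $n$. Proposition \ref{enlarge} gives a mixing subshift of finite type $S'$ that contains a copy of $\Lambda_0$ and is conjugate to a subsystem of $f$. By Krieger's theorem, $Y$ embeds in $S'$.
\end{proof}

\section{Examples}\label{secEx}

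Our three examples are shift maps on spaces of sequences, with the product topology. In the first two we use the following remark. Let $(x_k)_{k\in\Z}$ be a two-sided limit pseudo-orbit in a full shift, and call $w=((x_k)_0)_{k\in\Z}$ its \emph{trace}. For each fixed $i$ we have $(x_k)_i=w_{k+i}$ when $|k|$ is large. Hence a sequence two-sided limit shadows $(x_k)$ exactly when it differs from the trace in finitely many places.

\subsection{Dense periodic points without horseshoes}

We take an inverse limit in which most periodic orbits are destroyed. The tool for this is the graph with two cycles used by Carvalho and Kwietniak in \cite{CK}.

\begin{lemma}\label{kill}
Let $S$ be a subshift of finite type, $Q\subset S$ a finite invariant set and $k\geq1$. There are a finite set $A$ and a subshift of finite type $S'\subset S\times A^\Z$, projecting onto $S$, such that:
\begin{enumerate}
\item no lift of a point of $Q$ is periodic with period at most $k$;
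\item every periodic point of $S\setminus Q$ has a lift with the same least period;
\item if $s\in S$ two-sided limit shadows the projection of a two-sided limit pseudo-orbit of $S'$, then some lift of $s$ two-sided limit shadows that pseudo-orbit.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be the graph formed by two directed cycles of lengths $k+1$ and $k+2$ sharing one vertex, and let $A$ be its set of vertices. Any two vertices are joined by paths of every sufficiently large length, and there is no closed path of length at most $k$. Let $V$ be an isolating neighborhood of $Q$ and put
$$S'=\{(s,w)\in S\times A^\Z:\ w_j\to w_{j+1}\text{ is an edge of } G\text{ whenever }\sigma^js\in V\}.$$
This is a subshift of finite type that projects onto $S$ and satisfies (1).

If $s\notin Q$ has least period $n$, then $\sigma^js\notin V$ for some $j$. Take a path $w_{j+1},\dots,w_{j+n}$ in $G$ and extend it with period $n$. This proves (2).

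For (3), let $w$ be the trace of the second coordinate of the pseudo-orbit. As $V$ is clopen, $(s,w)$ obeys the rule defining $S'$ for all $|j|\geq J$, if $J$ is large. Increasing $J$, we can replace $w_{-J},\dots,w_J$ by a path in $G$ with the same endpoints. This gives the required lift.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmDense}]
We define subshifts of finite type $S_n$, finite invariant sets $P_n\subset S_n$ and integers $k_n$. Start with $S_1=\Sigma_2$, $k_0=0$ and $P_1$ consisting of one fixed point. Given $S_n$ and $P_n$, choose $k_n>\max\{k_{n-1},\#P_n\}$. Let $Q_n$ be the set of points of $S_n\setminus P_n$ of period at most $k_n$, and let $S_{n+1}$ be given by Lemma \ref{kill} for $S_n$, $Q_n$ and $k_n$.

By (3) and induction, $S_{n+1}$ has the two-sided limit shadowing property. So it is an infinite mixing subshift of finite type, and its periodic points of least period greater than $k_n$ are dense. By (2) there is an invariant set $P'_n\subset S_{n+1}$ that projects bijectively onto $P_n$. Form $P_{n+1}$ by adding to $P'_n$ finitely many orbits of least period greater than $k_n$, so that $P_{n+1}$ meets every non-empty cylinder of $S_{n+1}$ on the coordinates $[-n,n]$.

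Let $f$ be the shift on the inverse limit $X$, with projections $p_n\colon X\to S_n$. Consider a two-sided limit pseudo-orbit of $f$. Applying (3) repeatedly, any point of $S_n$ that two-sided limit shadows its projection lifts to a point of $X$ that two-sided limit shadows it. With $n=1$, this shows that $f$ has the two-sided limit shadowing property, so it is mixing.

Given $\eps>0$, choose $n$ and $\eps'>0$ such that $d(p_n(x),p_n(y))\leq\eps'$ implies $d(x,y)\leq\eps$. Being topologically hyperbolic, $S_n$ has L-shadowing. So, if the jumps of the pseudo-orbit are small enough, the point of $S_n$ can be chosen to stay within $\eps'$ of the projection. Its lift stays within $\eps$ of the pseudo-orbit. Thus $f$ has L-shadowing.

Each point of $P_n$ lifts to a periodic point of $f$, so periodic points are dense. Let $x\in X$ have period at most $k_n$, and let $l\geq n$. By (1), $p_l(x)\notin Q_l$, so $p_l(x)\in P_l$. Likewise $p_{l+1}(x)\in P_{l+1}$, and the bound on its period gives $p_{l+1}(x)\in P'_l$. Hence $x$ is determined by $p_n(x)\in P_n$. It follows that $f$ has fewer than $k_n$ points of period at most $k_n$, for every $n$. A horseshoe of type $(m,N)$ would give at least $2^{\lfloor k_n/N\rfloor}$ such points, which is impossible for large $n$.
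\end{proof}

\subsection{Two-sided limit shadowing without L-shadowing}

We add to the full shift one bit of memory for each $n\geq2$. The $n$-th bit cannot change while the orbit follows a certain periodic orbit of period $n$, and it is reset when the orbit moves away.

\begin{proof}[Proof of Theorem \ref{thmQuestion}]
For $a\in\{0,1\}^\Z$ let $s_n(a,k)=a_k+\dots+a_{k+n-1}$. Let $X$ be the set of families $(a,c^2,c^3,\dots)$ of elements of $\{0,1\}^\Z$ such that, for all $n\geq2$ and $k\in\Z$,
\begin{equation}\label{rule}
c^n_{k+1}=\begin{cases}0&\text{if } s_n(a,k)=0,\\ c^n_k&\text{if } s_n(a,k)=1,\\ 1&\text{if } s_n(a,k)\geq2.\end{cases}
\end{equation}
This set is compact and zero-dimensional. Let $f\colon X\to X$ shift all the sequences.

If $s_n(a,k)=1$ for all $k$ in a half-line, then the symbols $1$ in that tail of $a$ occur exactly $n$ places apart. So, for each of the two tails of $a$, this happens for at most one $n$.

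If $s_n(a,k)\neq1$ for arbitrarily negative $k$, then \eqref{rule} determines $c^n$ from $a$. Otherwise there are exactly two solutions $c^n$. Thus each $a$ has one or two lifts to $X$. Points whose orbits stay sufficiently close have the same coordinate $a$, so $f$ is $2$-expansive. The periodic sequence that repeats the word $10^{n-1}$ has two lifts, which differ only in $c^n$. The largest distance between their iterates tends to zero as $n\to\infty$, so $f$ is not expansive.

Consider a two-sided limit pseudo-orbit of $f$, and let $A,C^2,C^3,\dots$ be the traces of its coordinates. For each $n$, the pair $(A,C^n)$ satisfies \eqref{rule} for all large $|k|$. We need a point $(a,c^2,c^3,\dots)\in X$ each of whose coordinates differs from the corresponding trace in finitely many places.

We first choose $a$. Call $n\geq2$ \emph{exceptional} if $s_n(A,k)=1$ for all large positive $k$. If no $n$ is exceptional, put $a=A$. Otherwise let $n$ be the exceptional index. By \eqref{rule}, $C^n_k$ equals a constant $b$ for all large $k$. Choose $J$ such that $A_J=1$ and $s_n(A,k)=1$ for $k\geq J$. Obtain $a$ from $A$ by replacing each of $A_{J-n},\dots,A_{J-1}$ by $b$.
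\begin{itemize}
\item If $b=0$, then $s_n(a,J-n)=0$ and $s_n(a,k)=1$ for all $k>J-n$.
\item If $b=1$, then $s_n(a,J-1)=2$ and $s_n(a,k)=1$ for all $k>J-1$.
\end{itemize}
In both cases, every solution $c^n$ of \eqref{rule} over $a$ satisfies $c^n_k=b$ for all large $k$.

Now, for each $n\geq2$, the pair $(a,C^n)$ satisfies \eqref{rule} for all large $|k|$. Put $c^n=C^n$ on a left half-line where the rule holds, and extend $c^n$ to the right by \eqref{rule}. If $n$ is exceptional, then $c^n_k=C^n_k$ for large $k$ by the choice of $a$. If not, there are arbitrarily large $k$ with $s_n(a,k)\neq1$. At a large enough such $k$ we have $c^n_{k+1}=C^n_{k+1}$, and the two sequences agree from then on. This proves the two-sided limit shadowing property.

In particular, $f$ is mixing \cite{CK}. So $X$ has no isolated points and is a Cantor set, and it is a single chain recurrent class. This class is not expansive, and for small $\eps$ its $\eps$-small subsets have at most two points. By Theorem \ref{thmA}, or by \cite[Theorem B]{ACCV}, $f$ does not have the L-shadowing property.
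\end{proof}

\subsection{Asymptotic local product structure without shadowing}

In the last example a past and a future can always be joined. However, the error decays so slowly that the errors of many junctions accumulate.

\begin{proof}[Proof of Theorem \ref{thmProduct}]
Endow $[0,1]^\Z$ with the metric $d(x,y)=\sup_k2^{-|k|}|x_k-y_k|$. Let $X$ be the set of sequences $x$ such that
\begin{equation}\label{count}
\#\{k\in I:x_k>s\}\leq(\#I)^{1-s}
\end{equation}
for every $s\geq0$ and every non-empty finite interval $I\subset\Z$. Each of these conditions is closed, so $X$ is compact. Let $f$ be the shift on $X$. Note that decreasing coordinates preserves \eqref{count}.

Every sequence with only one non-zero coordinate belongs to $X$, so $f$ is not expansive. For $s>0$, \eqref{count} shows that every orbit visits $\{x:x_0>s\}$ with frequency zero. Hence the only invariant probability measure is the Dirac mass at the zero sequence, and $h(f)=0$.

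We prove the asymptotic local product structure. Let $R\geq2$ be an integer and suppose that $x,y\in X$ satisfy $d(x,y)\leq2^{-R}/\log_2R$. Then $|x_k-y_k|\leq1/\log_2R$ for $|k|\leq R$. Define
$$\eta_k=\frac1{\log_2\max\{R,|k|\}},\qquad z_k=\begin{cases}\max\{x_k-\eta_k,0\}&\text{if } k<0,\\ \max\{y_k-\eta_k,0\}&\text{if } k\geq0.\end{cases}$$
We have $z_k\leq x_k$ for $k\leq R$ and $z_k\leq y_k$ for $k\geq-R$. So, to see that $z\in X$, it is enough to check \eqref{count} on intervals $I\supset[-R,R]$. Let $n=\#I$ and $\eta=1/\log_2n$. Then $n^\eta=2$, and $\eta_k\geq\eta$ for all $k\in I$. If $k\in I$ and $z_k>s$, then $x_k>s+\eta$ or $y_k>s+\eta$. Therefore
$$\#\{k\in I:z_k>s\}\leq2n^{1-s-\eta}=n^{1-s},$$
and $z\in X$.

Moreover, $|z_k-x_k|\leq2\eta_k$ for $k\leq R$, and $|z_k-y_k|\leq2\eta_k$ for $k\geq-R$. Since $\eta_k\to0$ as $|k|\to\infty$, we obtain
$$z\in V^u_\eps(x)\cap V^s_\eps(y)\qquad\text{for } \eps=\max\{2/\log_2R,\,2^{-R}\},$$
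and this number tends to zero as $R\to\infty$.

To prove mixing, let $x,y\in X$ have finite support; such points are dense. Fix $\eps>0$, let $j$ be large and put $i=\lfloor j/2\rfloor$. Both $f^i(x)$ and $f^{i-j}(y)$ are close to the zero sequence, so there is $z\in V^u_\eps(f^i(x))\cap V^s_\eps(f^{i-j}(y))$. Then $f^{-i}(z)$ is within $\eps$ of $x$, and its $j$-th iterate is within $\eps$ of $y$.

Finally, if $f$ had the shadowing property, it would have L-shadowing by \cite[Theorem E]{ACCV}. Theorem \ref{thmA} would then give $h(f)>0$, a contradiction.
\end{proof}

None of these examples is defined on a closed manifold, and our arguments leave that case open.

\begin{question}
On a closed manifold, must a non-expansive chain recurrent class of a homeomorphism with L-shadowing contain arbitrarily small horseshoes? Does two-sided limit shadowing imply L-shadowing on closed manifolds?
\end{question}

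\end{document}
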